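# A short elementary proof of the Chang–Hang inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang and Hang improved the Moser–Trudinger–Onofri inequality on $\mathbb S^2$ for functions $u$ such that the moments of $e^{2u}$ vanish up to a given order. We give a short proof that assumes no inequality of Moser–Trudinger type and uses no concentration–compactness, cutoff functions or decomposition of $u$. Its tools are the Green function of the sphere, the inequality $\log t\le t$, and weak compactness of probability measures. It gives the optimal coefficient, with no loss of $\varepsilon$.

## 1. Introduction

Let $\mu$ be the area measure on the unit sphere $\mathbb S^2\subset\mathbb R^3$. Let $\mathring{\mathcal P}_m$ be the space of polynomials $p$ on $\mathbb R^3$ of degree at most $m$ with $\int p\,d\mu=0$. Let $N_m$ be the least $N$ for which some probability measure $\nu$ supported on $N$ points of $\mathbb S^2$ satisfies $\int p\,d\nu=0$ for all $p\in\mathring{\mathcal P}_m$. This number is finite by Carathéodory's theorem. For example, $N_1=2$ and $N_2=4$.

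**Theorem.** *For every $m\ge1$ there is a constant $C_m$ with the following property. If $u\in H^1(\mathbb S^2)$ satisfies*

$$
\int_{\mathbb S^2}u\,d\mu=0,\qquad \int_{\mathbb S^2}p\,e^{2u}\,d\mu=0\quad\text{for all }p\in\mathring{\mathcal P}_m, \tag{1}
$$

*then*

$$
\log\int_{\mathbb S^2}e^{2u}\,d\mu\le\frac1{4\pi N_m}\int_{\mathbb S^2}|\nabla u|^2\,d\mu+C_m. \tag{2}
$$

The main theorem of Chang and Hang [5, Theorem 1.1] is (2) with coefficient $\frac1{4\pi N_m}+\varepsilon$ and a constant depending on $\varepsilon>0$, so it follows at once. They also showed that no coefficient smaller than $\frac1{4\pi N_m}$ is possible [5, Lemma 3.1].

### Previous results and proofs

Without moment conditions, (2) holds with coefficient $\frac1{4\pi}$. This is the Moser–Trudinger–Onofri (MTO) inequality [12, 14]. For $m=1$, Aubin [1] obtained the coefficient $\frac1{8\pi}+\varepsilon$, Ni and Zhu [13] removed $\varepsilon$ by blow-up analysis, and Gui and Moradifam [8] found the best additive constant. For general $m$ we know of three approaches.

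1. **Concentration–compactness** (Chang and Hang [5], extended by Hang [9]). One starts from Moser's sharp bound for $\int e^{4\pi u^2}$ and proves a localized form of Lions' theorem. One then compares the limit of the normalized measures $e^{2u_k}\mu$ with the defect measure of the normalized gradients. This loses $\varepsilon$.

2. **Cutoff functions.** The Chen–Li lemma ([6]; see [4, §2] for several sets) improves the MTO coefficient to $\frac1{4\pi N}+\varepsilon$ when $N$ separated sets each carry a fixed fraction of $\int e^{2u}$. With a compactness argument, it gives the Chang–Hang theorem. Its proof applies the MTO inequality to cut-off functions, then absorbs the resulting $L^2$ error by truncation or spectral splitting. This also loses $\varepsilon$.

3. **Orthogonal decomposition.** Zhou and Zou [16, Theorem 1.4] recently proved (2) itself, together with its analogue on $\mathbb S^n$. This is the strongest result we know for general $m$. Their proof combines an MTO inequality strengthened by an $L^2$ term, a mass separation lemma, and estimates for an orthogonal decomposition of the Sobolev space adapted to the separated sets [16, §1.3].

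### What is new

The contribution of this note is the proof, since the statement (2) is already in [16]. Each approach above takes a sharp exponential inequality, localizes $u$, and controls the errors caused by localization.

We leave $u$ intact. Instead we restrict the *density* $e^{2u}$ to separated sets and normalize each piece to have mass one. Restricting a density creates no gradient error, and the pieces interact only through the Green function away from its singularity, where it is bounded. This gives the Chen–Li lemma with $\varepsilon=0$ and an explicit constant in a few lines (Proposition 2). The only estimate needed is Lemma 1, which we prove by one-variable calculus. The MTO inequality is not assumed: it comes out as the case of a single set.

The ingredients have the following history. Lemma 1 is the logarithmic Hardy–Littlewood–Sobolev inequality of Beckner [2] and Carlen and Loss [3], with a non-optimal additive constant. Our proof of it splits an integral at a radius depending on the function, in the spirit of Hedberg [10]. The duality between that inequality and the MTO inequality is also from [2, 3]. Shafrir and Wolansky [15] use it for systems, and dual inequalities under moment constraints are studied in [7, 11]. The final compactness step is standard; compare [5, §3] and [16, Lemma 4.3].

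## 2. The proof

All integrals over the sphere are now taken with respect to the probability measure $\sigma=\mu/4\pi$. For bounded measurable $f,g\ge0$, put

$$
s=s(x,y)=\frac{|x-y|^2}{4}=\frac{1-x\cdot y}{2},\qquad I(f,g)=\iint f(x)\,g(y)\log\frac1{s}.
$$

We use two textbook facts about the sphere. The first is Archimedes' theorem: for fixed $x$, the function $s(x,\cdot)$ is uniformly distributed on $[0,1]$.

The second is that $\log(1/s)$ is a Green function. That is, $w(x)=\int f(y)\log(1/s)\,d\sigma(y)$ belongs to $H^1$ and solves $-\Delta w=f-\int f$ weakly. (Remark 1 recalls the verification.) Since $w,f\ge0$, we have

$$
\int|\nabla w|^2=\int wf-\int w\int f\le I(f,f).
$$

Hence, for $u\in H^1$ with $\int u=0$,

$$
2\int uf=2\int\nabla u\cdot\nabla w\le\int|\nabla u|^2+I(f,f). \tag{3}
$$

**Lemma 1.** *If $f\ge0$ is bounded and $\int f=1$, then $I(f,f)\le\int f\log f+9$.*

*Proof.* For $a\ge0$ and $s>0$ let $k(a,s)=\min\{4a^{3/2}s^{-1/2},\,s^{-2}\}$. Splitting the integral at $s=1/a$ when $a>0$, we get

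$$
\int_0^\infty k(a,s)\,ds\le 8a+a=9a.
$$

Since $\log t\le\min\{4t^{1/4},t\}$, for $0<b\le a$ we have

$$
ab\log\frac1{ab\,s^2}\le\min\{4(ab)^{3/4}s^{-1/2},\,s^{-2}\}\le k(a,s).
$$

By symmetry, the left side is at most $k(a,s)+k(b,s)$ for all $a,b\ge0$, where we read it as $0$ if $ab=0$. Take $a=f(x)$ and $b=f(y)$, integrate, and use Archimedes' theorem:

$$
I(f,f)-\int f\log f=\frac12\iint f(x)f(y)\log\frac1{f(x)f(y)\,s^2}\le\iint k(f(x),s)\le9\int f=9.\qquad\square
$$

**Proposition 2.** *Let $A_1,\dots,A_N\subset\mathbb S^2$ have positive measure, and suppose that $s\ge\delta>0$ on $A_i\times A_j$ whenever $i\ne j$. Then every $u\in H^1(\mathbb S^2)$ with $\int u=0$ satisfies*

$$
\sum_{j=1}^N\log\int_{A_j}e^{2u}\le\int|\nabla u|^2+N(N-1)\log\frac1\delta+9N. \tag{4}
$$

*Proof.* We may assume that $u$ is smooth. The general case then follows from Fatou's lemma, by approximating $u$ in $H^1$ and almost everywhere by smooth functions of mean zero.

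Put $Z_j=\int_{A_j}e^{2u}$ and $f_j=Z_j^{-1}e^{2u}\mathbf 1_{A_j}$. Then $\int f_j=1$, and $\log Z_j=2u-\log f_j$ on $A_j$. So Lemma 1 gives

$$
\log Z_j=2\int uf_j-\int f_j\log f_j\le2\int uf_j-I(f_j,f_j)+9.
$$

Sum over $j$ and apply (3) to $f=f_1+\dots+f_N$. The diagonal terms $I(f_j,f_j)$ cancel, leaving

$$
\sum_j\log Z_j\le\int|\nabla u|^2+\sum_{i\ne j}I(f_i,f_j)+9N.
$$

Finally, $I(f_i,f_j)\le\log(1/\delta)$ for $i\ne j$. $\square$

The case $N=1$, $A_1=\mathbb S^2$ shows in particular that $e^{2u}$ is integrable.

**Proof of the Theorem.** Let $N=N_m$. If no constant $C_m$ works, there are functions $u_n$ satisfying (1) such that

$$
N\log\int e^{2u_n}-\int|\nabla u_n|^2\longrightarrow\infty. \tag{5}
$$

Along a subsequence, the probability measures $\nu_n=e^{2u_n}\sigma/\int e^{2u_n}$ converge weakly to a probability measure $\nu$. By (1), $\int p\,d\nu=0$ for all $p\in\mathring{\mathcal P}_m$. By the definition of $N_m$, the support of $\nu$ therefore contains at least $N$ points.

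Choose open caps $A_1,\dots,A_N$ with disjoint closures, centred at $N$ of these points. Then $\liminf_n\nu_n(A_j)\ge\nu(A_j)>0$ for each $j$. Since $\int_{A_j}e^{2u_n}=\nu_n(A_j)\int e^{2u_n}$, inequality (4) gives

$$
N\log\int e^{2u_n}-\int|\nabla u_n|^2\le C-\sum_{j=1}^N\log\nu_n(A_j),
$$

with $C$ independent of $n$. The right side is bounded, which contradicts (5). $\square$

## 3. Remarks

**1. The Green function.** Fix $y$, let $\varphi$ be smooth, and let $\Phi(t)$ be its average over the circle $\{x:s(x,y)=t\}$. The average of $\Delta\varphi$ over this circle is $(t(1-t)\Phi')'$. Two integrations by parts give

$$
-\int\Delta\varphi(x)\log\frac1s\,d\sigma(x)=\int_0^1(t(1-t)\Phi')'\log t\,dt=-\int_0^1(1-t)\Phi'\,dt=\varphi(y)-\int\varphi.
$$

Multiplying by $f(y)$ and integrating in $y$ gives $-\Delta w=f-\int f$. The gradient of the kernel is $O(|x-y|^{-1})$, which is integrable. Thus $\nabla w$ is bounded when $f$ is, and $w\in H^1$.

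**2. A further shortcut for the original statement.** If one only wants the theorem as stated in [5], with $\varepsilon>0$, Lemma 1 can be replaced by one use of Jensen's inequality. For $f$ as in Lemma 1, $0<\theta<1$ and fixed $x$,

$$
\int_{\{f>0\}} f(y)\log\frac{s^{-\theta}}{f(y)}\,d\sigma(y)\le\log\int_0^1t^{-\theta}\,dt=\log\frac1{1-\theta}.
$$

Integrating against $f(x)$ gives $\theta I(f,f)\le\int f\log f+\log\frac1{1-\theta}$. Also, (3) applied to $\theta f$ reads

$$
2\int uf\le\theta^{-1}\int|\nabla u|^2+\theta I(f,f).
$$

The diagonal terms cancel as before, and we obtain (2) with coefficient $\frac1{4\pi\theta N_m}$ and a constant depending on $m$ and $\theta$.

**3. Other constraints.** The moment conditions were used only to show that $\nu$ has at least $N_m$ points in its support. Let $\mathcal K$ be any weakly closed set of probability measures on $\mathbb S^2$, each with at least $N$ points in its support. The same proof gives (2), with coefficient $\frac1{4\pi N}$ and a constant depending on $\mathcal K$ and $N$, for all $u\in H^1$ of mean zero with $e^{2u}\sigma/\int e^{2u}\in\mathcal K$.
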